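\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\loc}{\mathcal{C}[S_{\mathcal{A}}^{-1}]}
\newcommand{\inflation}{\rightarrowtail}
\newcommand{\deflation}{\twoheadrightarrow}
\newcommand{\dquot}{{/\mkern-6mu/}}
\DeclareMathOperator{\Fun}{Fun}
\newcommand{\Funex}{\Fun_{\mathrm{ex}}}

\title{Localizations of one-sided exact categories via refinements}
\author{Claude}
\date{Autonomous unpublished manuscript}

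\begin{document}

\begin{abstract}
In this paper, we give a short proof of the localization theorem of Henrard and van Roosmalen: if $\cA$ is a deflation-percolating subcategory of a deflation-exact category $\cC$, then the weak isomorphisms form a right multiplicative system $S_\cA$, and $\loc$ is a deflation-exact category with the 2-universal property of the quotient $\cC/\cA$.

The idea is to prove the Ore condition while carrying an arbitrary deflation along. This stronger statement passes formally to composites, so it only has to be checked on the generators of $S_\cA$. It leads both to the calculus of fractions and to the deflation-exact structure. No homological algebra of one-sided exact categories is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quotient of an abelian category by a Serre subcategory can be computed by a calculus of fractions, and it is again abelian. With applications to $K$-theory in mind, Cardenas \cite{Cardenas} and Schlichting \cite{Schlichting} proved analogous statements for suitable subcategories of a Quillen exact category. Henrard and van Roosmalen \cite{HvR} found a common generalization, the \emph{percolating} subcategories. These include, for instance, the discrete groups among the locally compact abelian groups. At this level of generality, the category of fractions may keep only those of Quillen's axioms which concern deflations. The theory is therefore formulated for \emph{deflation-exact} categories \cite{BazzoniCrivei, Rosenberg}.

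In this paper, we give a short proof of the main theorem of \cite{HvR} (theorems 1.2 and 5.7 there, together with proposition 5.6), under the original hypotheses. Given a subcategory $\cA$, a \emph{weak isomorphism} is a finite composite of inflations with cokernel in $\cA$ and deflations with kernel in $\cA$.

\begin{theorem}[Henrard--van Roosmalen]\label{theorem:Main}
Let $\cA$ be a deflation-percolating subcategory of a deflation-exact category $\cC$. Write $S_\cA$ for the set of weak isomorphisms and $Q\colon \cC \to \loc$ for the localization functor.
\begin{enumerate}
\item The set $S_\cA$ is a right multiplicative system.
\item The morphisms annihilated by $Q$ are exactly those which factor through an object of $\cA$.
\item The sequences isomorphic to images of conflations form a deflation-exact structure on $\loc$. It satisfies axiom $\mathbf{R0}^\ast$ whenever $\cC$ does.
\item The functor $Q$ is exact and vanishes on $\cA$. It is 2-universal among such functors from $\cC$ to conflation categories, and in particular among those to deflation-exact categories.
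\end{enumerate}
\end{theorem}

The four parts are proposition \ref{proposition:RMS}, proposition \ref{proposition:Zero}, theorem \ref{theorem:DeflationExact} and proposition \ref{proposition:Universal} in the text. The only result quoted in their proofs is the calculus of fractions of Gabriel and Zisman. Passing to Rosenberg's exact hull then gives the quotient in the 2-category of exact categories, that is, \cite[theorem 1.1]{HvR} (see corollary \ref{corollary:Exact}).

\subsection{Refinements of deflations}

The difficulty in theorem \ref{theorem:Main} is the following. Let $p\colon Y \deflation Z$ be a deflation. A morphism out of $Y$ in $\loc$ is only defined on the source of some weak isomorphism $Y' \to Y$, and the composite $Y' \to Z$ need not be a deflation. We overcome this with the next statement (lemma \ref{lemma:Refinement} in the text), in which we call $p'$ a \emph{refinement} of $p$.

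\begin{lemma}\label{lemma:Introduction}
Let $p$ be a deflation, $f$ any morphism and $s$ a weak isomorphism, as in the solid part of the diagram
\[\xymatrix{
Z' \ar@{.>}[d]_{t} & Y' \ar@{.>>}[l]_{p'} \ar@{.>}[d]^{w} \ar@{.>}[r] & T' \ar[d]^{s} \\
Z & Y \ar@{->>}[l]_{p} \ar[r]^{f} & T.
}\]
Then the diagram has a commutative completion in which $p'$ is a deflation and $w,t$ are weak isomorphisms.
\end{lemma}

For $p = 1_Y$, this is the Ore condition. For $f = 1_Y$, it says that denominators can be cleared by refining $p$. The general statement is easier to prove than this second special case by itself. Indeed, as $p$ and $f$ are arbitrary, two such diagrams can be stacked, so the set of all $s$ for which the lemma holds is closed under composition. It remains to look at a single inflation or deflation.

\subsection{Comparison with earlier work}

The closest earlier argument is the original one. In \cite{HvR}, the Ore condition is proved first, following \cite[lemma 1.13]{Schlichting}, together with a bound on the number of factors of the weak isomorphism it produces \cite[proposition 4.6]{HvR}. This bound drives the induction in a separate lifting lemma \cite[lemma 4.9]{HvR}, which lifts all three terms of a conflation. The proof also relies on a description of bicartesian squares in deflation-exact categories \cite[proposition 3.7]{HvR}, which draws on \cite{BazzoniCrivei, Buhler}. We simplify this in three ways.
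\begin{enumerate}
\item Lemma \ref{lemma:Introduction} replaces both the Ore condition and the lifting lemma. No bound on the number of factors is needed.
\item We lift deflations rather than conflations, so we never have to show that an induced map between kernels is a weak isomorphism. We also use axiom \ref{P3} only to factor a deflation (lemma \ref{lemma:Factorization}). As a result, two formal properties of pullbacks (lemma \ref{lemma:Pullback}) take the place of the homological lemmas.
\item Axioms \ref{R1} and \ref{R2} for $\loc$ become the two degenerate cases of one statement, which is proved by clearing a single denominator.
\end{enumerate}

Several individual steps are taken from \cite{HvR}. The constructions for a single inflation (lemma \ref{lemma:Annihilation}) and a single deflation come from the two cases of the lifting lemma. Lemma \ref{lemma:Cancellation} is the argument of \cite[proposition 4.10]{HvR}, axiom \ref{RMS3} is checked as in \cite[proposition 4.6]{HvR}, and propositions \ref{proposition:Cokernel} and \ref{proposition:Universal} follow the outline of \cite[propositions 5.3 and 5.6]{HvR}.

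Later localization theorems include those of Nakaoka, Ogawa and Sakai \cite{NOS} for extriangulated categories and of Harpaz and Marlowe \cite{HarpazMarlowe} for exact $\infty$-categories. They have two-sided hypotheses, and we do not use them.

\section{Preliminaries}

All categories considered below are small.

\subsection{One-sided exact categories}

We follow the terminology of \cite{HvR}.

\begin{definition}
A \emph{conflation category} is an additive category equipped with an isomorphism-closed class of kernel-cokernel pairs $X \inflation Y \deflation Z$. These pairs are the \emph{conflations}; their first maps are the \emph{inflations} and their second maps the \emph{deflations}. An additive functor is \emph{exact} if it preserves conflations, and $\Funex(\cC,\cD)$ denotes the category of exact functors and natural transformations. A conflation category is \emph{deflation-exact} if the following hold.
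\begin{enumerate}[label=\textbf{R\arabic*},start=0]
\item\label{R0} The identity of the zero object is a deflation.
\item\label{R1} Deflations are closed under composition.
\item\label{R2} Deflations admit pullbacks along arbitrary morphisms, and these pullbacks are deflations.
\end{enumerate}
Axiom $\mathbf{R0}^\ast$, which we do not assume, asks that every morphism $X \to 0$ be a deflation.
\end{definition}

\begin{remark}
By closure under isomorphisms, a deflation forms a conflation with any of its kernels, an inflation forms a conflation with any of its cokernels, and a morphism isomorphic to a deflation is a deflation. In a deflation-exact category, every identity $1_X$ is a deflation, being a pullback of $1_0$.
\end{remark}

\begin{lemma}\label{lemma:Pullback}
In an additive category, let
\[\xymatrix{
Y' \ar[r]^{p'} \ar[d]_{w} & Z' \ar[d]^{u} \\
Y \ar[r]^{p} & Z
}\]
be a pullback square.
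\begin{enumerate}
\item\label{item:SameKernel} If $p$ has a kernel $K \to Y$, then $p'$ has a kernel $K \to Y'$.
\item\label{item:KernelOfComposite} If $u$ is a kernel of $a\colon Z \to A$, then $w$ is a kernel of $ap$.
\end{enumerate}
\end{lemma}

\begin{proof}
Composition with $w$ identifies the maps $x\colon U \to Y'$ satisfying $p'x = 0$ with the maps $y\colon U \to Y$ satisfying $py = 0$. This proves \eqref{item:SameKernel}. If $u = \ker a$, it identifies all maps $U \to Y'$ with the maps $y$ for which $py$ factors through $u$, that is, for which $apy = 0$. This proves \eqref{item:KernelOfComposite}.
\end{proof}

\subsection{Categories of right fractions}

\begin{definition}
A set $S$ of morphisms in an additive category is a \emph{right multiplicative system} if the following hold.
\begin{enumerate}[label=\textbf{RMS\arabic*},leftmargin=*]
\item\label{RMS1} The set $S$ contains the identities and is closed under composition.
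\item\label{RMS2} (Ore condition.) Given $f\colon Y \to T$ and $s\colon T' \to T$ with $s \in S$, there is a $w\colon Y' \to Y$ in $S$ such that $fw$ factors through $s$.
\item\label{RMS3} If $sf = 0$ with $s \in S$, then $fw = 0$ for some $w \in S$.
\end{enumerate}
\end{definition}

The usual form of \ref{RMS3}, for two parallel morphisms, follows by taking their difference. We will use the following standard facts (see \cite[chapter I, \S\S1--3]{GabrielZisman}, where the dual statements are proved).

\begin{proposition}\label{proposition:Fractions}
Let $S$ be a right multiplicative system in an additive category $\cC$, and let $Q\colon \cC \to \cC[S^{-1}]$ be the localization functor, which is the identity on objects.
\begin{enumerate}
\item\label{item:Roof} Every morphism of $\cC[S^{-1}]$ has the form $Q(f)Q(s)^{-1}$ with $s \in S$.
\item\label{item:Additive} The category $\cC[S^{-1}]$ and the functor $Q$ are additive. We have $Q(f) = 0$ if and only if $fs = 0$ for some $s \in S$.
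\item\label{item:Limits} The functor $Q$ preserves all kernels and pullbacks which exist in $\cC$.
\item\label{item:Universal} For any category $\cD$, composition with $Q$ is an isomorphism from $\Fun(\cC[S^{-1}],\cD)$ onto the full subcategory of $\Fun(\cC,\cD)$ formed by the functors which invert $S$.
\end{enumerate}
\end{proposition}

\section{Percolating subcategories and refinements}\label{section:Percolating}

Let $\cC$ be a deflation-exact category. In this section, we recall the definition of a percolating subcategory and prove the refinement lemma. All arguments take place in $\cC$.

\subsection{Definitions and basic properties}

\begin{definition}[{\cite[definition 4.1]{HvR}}]
Let $\cA \subseteq \cC$ be a non-empty full subcategory. Call a morphism \emph{negligible} if it factors through an object of $\cA$. One says that $\cA$ is \emph{deflation-percolating} if the following hold.
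\begin{enumerate}[label=\textbf{P\arabic*}]
\item\label{P1} The middle term of a conflation lies in $\cA$ if and only if both outer terms do.
\item\label{P2} Every morphism $X \to A$ with $A \in \cA$ factors through a deflation $X \deflation A'$ with $A' \in \cA$.
\item\label{P3} Let $i\colon X \inflation Y$ be an inflation and let $f\colon Y \to T$ be such that $fi$ is negligible. Then there is a pushout square
\[\xymatrix{
X\, \ar@{>->}[r]^{i} \ar@{->>}[d] & Y \ar@{->>}[d]^{\rho} \\
A\, \ar@{>->}[r]^{j} & P
}\]
of inflations and deflations as indicated, such that $A \in \cA$ and $f$ factors through $\rho$.
\item\label{P4} Let $s\colon X \deflation Y$ be a deflation with kernel in $\cA$ and let $f\colon Y \to T$ be a morphism. If $fs$ is negligible, then so is $f$.
\end{enumerate}
The dual notion is that of an \emph{inflation-percolating} subcategory.
\end{definition}

In \cite{HvR}, axiom \ref{P4} is phrased in terms of the morphisms $X \to T$ which vanish on $\ker s$. These are exactly the morphisms $fs$.

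\begin{definition}
An \emph{$\cA^{-1}$-inflation} is an inflation with cokernel in $\cA$, and an \emph{$\cA^{-1}$-deflation} is a deflation with kernel in $\cA$. The finite composites of such morphisms are the \emph{weak isomorphisms}. They form a set $S_\cA$.
\end{definition}

From now on, $\cA$ is deflation-percolating. Applying \ref{P1} to a conflation $0 \inflation A \deflation A$ shows that $0 \in \cA$. Hence, zero morphisms are negligible and identities are weak isomorphisms.

Axiom \ref{P3} will only be used in the following form.

\begin{lemma}\label{lemma:Factorization}
Let $X \stackrel{i}{\inflation} Y \stackrel{p}{\deflation} Z$ be a conflation and let $f\colon Y \to T$ be such that $fi$ is negligible. Then
\[p = k\rho \quad\text{and}\quad f = h\rho\]
for a deflation $\rho\colon Y \deflation P$, an $\cA^{-1}$-deflation $k\colon P \deflation Z$ and a morphism $h\colon P \to T$.
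\end{lemma}

\begin{proof}
Take the square and the factorization $f = h\rho$ given by \ref{P3}. As the square is a pushout, composition with $\rho$ identifies the maps out of $P$ which vanish on $j$ with the maps out of $Y$ which vanish on $i$. Thus $p = \operatorname{coker} i$ equals $k\rho$ for a cokernel $k$ of $j$. Since $j\colon A \inflation P$ is an inflation, $k$ is a deflation with kernel $A$.
\end{proof}

\begin{lemma}\label{lemma:Cancellation}
If $s$ is a weak isomorphism and $fs$ is negligible, then $f$ is negligible.
\end{lemma}

\begin{proof}
Removing the factors of $s$ one at a time, we may assume that $s$ is an $\cA^{-1}$-deflation or an $\cA^{-1}$-inflation. The first case is \ref{P4}. In the second case, apply lemma \ref{lemma:Factorization} to a conflation $X \stackrel{s}{\inflation} Y \deflation Z$ with $Z \in \cA$. The kernel and the target of $k\colon P \deflation Z$ lie in $\cA$, so $P \in \cA$ by \ref{P1}. Hence $f = h\rho$ is negligible.
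\end{proof}

\subsection{The refinement lemma}

\begin{definition}
A \emph{refinement} $(w,t)\colon p' \to p$ of a deflation $p\colon Y \deflation Z$ consists of a deflation $p'\colon Y' \deflation Z'$ and weak isomorphisms $w\colon Y' \to Y$ and $t\colon Z' \to Z$ such that $pw = tp'$.
\end{definition}

Refinements compose: if $(w_1,t_1)\colon p_1 \to p$ and $(w_2,t_2)\colon p_2 \to p_1$ are refinements, then so is $(w_1w_2,t_1t_2)\colon p_2 \to p$.

\begin{lemma}\label{lemma:Annihilation}
Let $p\colon Y \deflation Z$ be a deflation and let $f\colon Y \to T$ be negligible. Then $p$ has a refinement $(w,t)$ such that $fw = 0$.
\end{lemma}

\begin{proof}
Write $f$ as $Y \to B \to T$ with $B \in \cA$. It suffices to annihilate the first map, so we may assume that $T \in \cA$. Lemma \ref{lemma:Factorization} gives $p = k\rho$ and $f = h\rho$. By \ref{P2}, the map $h\colon P \to T$ factors through a deflation $a\colon P \deflation A$ with $A \in \cA$. The kernel $u$ of $a$ is an $\cA^{-1}$-inflation satisfying $hu = 0$. Use \ref{R2} to pull $\rho$ back along $u$:
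\[\xymatrix{
Y' \ar@{->>}[r]^{p'} \ar[d]_{w} & Z' \ar[d]^{u} \\
Y \ar@{->>}[r]^{\rho} & P \ar@{->>}[r]^{k} & Z.
}\]
By lemma \ref{lemma:Pullback}\eqref{item:KernelOfComposite}, $w$ is a kernel of $a\rho\colon Y \to A$, which is a deflation by \ref{R1}. So $w$ is an $\cA^{-1}$-inflation, and $(w,ku)\colon p' \to p$ is a refinement. Finally, $fw = h\rho w = hup' = 0$.
\end{proof}

\begin{lemma}[Refinement lemma]\label{lemma:Refinement}
Let $s\colon T' \to T$ be a weak isomorphism. For every deflation $p\colon Y \deflation Z$ and every morphism $f\colon Y \to T$, there is a refinement $(w,t)$ of $p$ such that $fw$ factors through $s$.
\end{lemma}

\begin{proof}
Suppose that $s = s_1s_2$ and that the statement holds for $s_1$ and for $s_2$. Choose a refinement $(w_1,t_1)\colon p_1 \to p$ with $fw_1 = s_1f_1$, and then a refinement $(w_2,t_2)\colon p_2 \to p_1$ with $f_1w_2 = s_2f_2$. Their composite satisfies $fw_1w_2 = sf_2$. Hence, there are only two cases to consider.

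If $s$ is an $\cA^{-1}$-inflation with cokernel $c$, then $cf$ is negligible. Lemma \ref{lemma:Annihilation} gives a refinement with $cfw = 0$, and $fw$ factors through $s = \ker c$.

If $s$ is an $\cA^{-1}$-deflation, let $w\colon Y' \to Y$ be its pullback along $f$, so that $fw$ factors through $s$. By \ref{R2} and lemma \ref{lemma:Pullback}\eqref{item:SameKernel}, $w$ is an $\cA^{-1}$-deflation. By \ref{R1}, $pw$ is a deflation, so $(w,1_Z)\colon pw \to p$ is a refinement.
\end{proof}

\section{The localization theorem}

Throughout this section, $\cA$ is a deflation-percolating subcategory of a deflation-exact category $\cC$, and $Q\colon \cC \to \loc$ is the localization functor. We deduce theorem \ref{theorem:Main} from the lemmas of section \ref{section:Percolating}, without returning to axioms \ref{P1}--\ref{P4}.

\subsection{The calculus of fractions}

\begin{proposition}\label{proposition:RMS}
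The weak isomorphisms form a right multiplicative system.
\end{proposition}

\begin{proof}
We have seen that identities are weak isomorphisms, so \ref{RMS1} holds. Axiom \ref{RMS2} is the refinement lemma for $p = 1_Y$.

If \ref{RMS3} holds for $s_1$ and $s_2$ (and all $f$), then it holds for $s_1s_2$: from $s_1s_2f = 0$ we obtain first $s_2fw_1 = 0$ and then $fw_1w_2 = 0$. So let $sf = 0$, where $s$ is an $\cA^{-1}$-inflation or an $\cA^{-1}$-deflation. In both cases, $s$ has a kernel in $\cA$, so $f$ is negligible. Now apply lemma \ref{lemma:Annihilation}, with $p$ an identity.
\end{proof}

In particular, proposition \ref{proposition:Fractions} applies to $S_\cA$.

\begin{proposition}\label{proposition:Zero}
A morphism $f$ of $\cC$ satisfies $Q(f) = 0$ if and only if it is negligible. In particular, $Q(A) \cong 0$ for all $A \in \cA$.
\end{proposition}

\begin{proof}
We have $Q(f) = 0$ if and only if $fs = 0$ for a weak isomorphism $s$. If such an $s$ exists, then $f$ is negligible by lemma \ref{lemma:Cancellation}. The converse is lemma \ref{lemma:Annihilation}, with $p$ an identity. For the last assertion, take $f = 1_A$.
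\end{proof}

The next lemma clears denominators in the presence of a deflation.

\begin{lemma}\label{lemma:Denominators}
Let $p\colon Y \deflation Z$ be a deflation in $\cC$ and let $\varphi\colon Y \to T$ be a morphism in $\loc$. There are a refinement $(w,t)$ of $p$ and a morphism $g$ in $\cC$ such that $\varphi\, Q(w) = Q(g)$.
\end{lemma}

\begin{proof}
Write $\varphi = Q(f)Q(s)^{-1}$. The refinement lemma, applied to $s$, $p$ and $1_Y$, gives a refinement with $w = sv$ for some $v$. Take $g = fv$.
\end{proof}

\subsection{The localization is a conflation category}

\begin{proposition}\label{proposition:Cokernel}
If $X \stackrel{i}{\inflation} Y \stackrel{p}{\deflation} Z$ is a conflation in $\cC$, then $(Q(i),Q(p))$ is a kernel-cokernel pair.
\end{proposition}

\begin{proof}
As $Q$ preserves kernels, $Q(i)$ is a kernel of $Q(p)$.

Let $\varphi\colon Y \to T$ satisfy $\varphi\, Q(i) = 0$. We show that $\varphi$ factors through $Q(p)$. By lemma \ref{lemma:Denominators}, there is a refinement $(w,t)\colon p' \to p$ with $\varphi\, Q(w) = Q(g)$. Let $i'$ be a kernel of $p'$. Since $pwi' = tp'i' = 0$, the map $wi'$ factors through $i$, and so $Q(gi') = \varphi\, Q(wi') = 0$. By proposition \ref{proposition:Zero}, $gi'$ is negligible. Lemma \ref{lemma:Factorization} then gives $p' = k\rho$ and $g = h\rho$ with $k \in S_\cA$. As $pw = tk\rho$, we find
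\[\varphi = Q(h)Q(\rho)Q(w)^{-1} = Q(h)Q(tk)^{-1}Q(p).\]

For uniqueness, let $\psi\colon Z \to T$ satisfy $\psi\, Q(p) = 0$, and write $\psi = Q(f)Q(s)^{-1}$. Let $q$ be the pullback of $p$ along $s$, which is a deflation by \ref{R2}. As $sq$ factors through $p$, we have $Q(fq) = \psi\, Q(sq) = 0$, so $fq$ is negligible. By lemma \ref{lemma:Annihilation}, there is a refinement $(w',t')\colon q' \to q$ with $0 = fqw' = ft'q'$. Since $q'$ is an epimorphism, $ft' = 0$. Hence $Q(f) = 0$ and $\psi = 0$.
\end{proof}

\begin{definition}\label{definition:Conflations}
The \emph{conflations} of $\loc$ are the sequences which are isomorphic to $(Q(i),Q(p))$ for some conflation $(i,p)$ of $\cC$.
\end{definition}

By proposition \ref{proposition:Cokernel}, this makes $\loc$ a conflation category and $Q$ an exact functor.

\begin{proposition}\label{proposition:Universal}
For every conflation category $\cD$, composition with $Q$ is an isomorphism from $\Funex(\loc,\cD)$ onto the full subcategory of $\Funex(\cC,\cD)$ formed by the functors which vanish on $\cA$.
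\end{proposition}

\begin{proof}
If $G\colon \loc \to \cD$ is exact, then $GQ$ is exact, and it vanishes on $\cA$ by proposition \ref{proposition:Zero}.

Conversely, let $F\colon \cC \to \cD$ be exact and vanish on $\cA$. It sends an $\cA^{-1}$-inflation to a kernel of a zero map, and an $\cA^{-1}$-deflation to a cokernel of a zero map. Thus $F$ inverts $S_\cA$, and $F = GQ$ for a unique functor $G$. Up to isomorphism, every direct sum diagram and every conflation of $\loc$ is the image of one in $\cC$. Hence $G$ preserves both, so it is additive and exact. The statement on natural transformations is part of proposition \ref{proposition:Fractions}\eqref{item:Universal}.
\end{proof}

\subsection{The localization is a deflation-exact category}

The following result completes the proof of theorem \ref{theorem:Main}.

\begin{theorem}\label{theorem:DeflationExact}
With the conflations of definition \ref{definition:Conflations}, the category $\loc$ is deflation-exact. It satisfies axiom $\mathbf{R0}^\ast$ whenever $\cC$ does.
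\end{theorem}

\begin{proof}
The functor $Q$ is exact and is the identity on objects. So all identities of $\loc$ are deflations, which gives \ref{R0}, and $\mathbf{R0}^\ast$ is inherited from $\cC$.

Consider a diagram
\[\xymatrix{X \ar@{->>}[r]^{\pi} & T & Y \ar[l]_{\varphi} \ar@{->>}[r]^{\kappa} & Z}\]
in $\loc$, where $\pi$ and $\kappa$ are deflations. We claim that $\pi$ has a pullback $\pi'$ along $\varphi$ and that $\kappa\pi'$ is a deflation. Taking $\kappa = 1_Y$ then gives \ref{R2}, and taking $\varphi = 1_Y$ gives \ref{R1}.

The claim only depends on the diagram up to isomorphism. By definition \ref{definition:Conflations}, we may therefore assume that $\pi = Q(q)$ and $\kappa = Q(p)$ for deflations $q$ and $p$ of $\cC$; this only changes $\varphi$ by isomorphisms of its source and target. Lemma \ref{lemma:Denominators} gives a refinement $(w,t)\colon p' \to p$ and a commutative diagram
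\[\xymatrix@C=3.5em{
X \ar@{->>}[r]^{Q(q)} \ar@{=}[d] & T \ar@{=}[d] & Y' \ar[l]_{Q(g)} \ar@{->>}[r]^{Q(p')} \ar[d]^{Q(w)} & Z' \ar[d]^{Q(t)} \\
X \ar@{->>}[r]^{Q(q)} & T & Y \ar[l]_{\varphi} \ar@{->>}[r]^{Q(p)} & Z
}\]
whose vertical maps are isomorphisms. It thus suffices to treat the top row. By \ref{R2} and \ref{R1} in $\cC$, the deflation $q$ has a pullback $q'$ along $g$, and $p'q'$ is a deflation. As $Q$ preserves pullbacks and deflations, the claim follows.
\end{proof}

\subsection{Quotients in the 2-category of exact categories}

A Quillen exact category is deflation-exact and satisfies $\mathbf{R0}^\ast$, and its opposite is again exact. To obtain an exact quotient of an exact category, we proceed as in \cite{HvR} and use the exact hull. The following result is due to Rosenberg \cite[proposition I.7.5]{Rosenberg}; see also \cite[section 7]{HvRDerived} and \cite[\S2.5]{HKvRW}. It plays no part in the proof of theorem \ref{theorem:Main}.

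\begin{proposition}\label{proposition:Hull}
Every deflation-exact category $\cD$ satisfying $\mathbf{R0}^\ast$ admits a fully faithful exact functor $\gamma\colon \cD \to \overline{\cD}$ to an exact category, its \emph{exact hull}, such that
\[- \circ \gamma\colon \Funex(\overline{\cD},\cE) \to \Funex(\cD,\cE)\]
is an equivalence for every exact category $\cE$.
\end{proposition}

\begin{corollary}\label{corollary:Exact}
Let $\cC$ be an exact category and let $\cA \subseteq \cC$ be deflation-percolating or inflation-percolating. There are an exact category $\cC \dquot \cA$ and an exact functor $\cC \to \cC \dquot \cA$ with the following property. For every exact category $\cE$, composition with this functor is an equivalence from $\Funex(\cC \dquot \cA,\cE)$ to the full subcategory of $\Funex(\cC,\cE)$ formed by the functors which vanish on $\cA$.
\end{corollary}

\begin{proof}
Passing to opposite categories if necessary, we may assume that $\cA$ is deflation-percolating. By theorem \ref{theorem:DeflationExact}, the category $\loc$ is deflation-exact and satisfies $\mathbf{R0}^\ast$. Let $\cC \dquot \cA$ be its exact hull. Propositions \ref{proposition:Universal} and \ref{proposition:Hull} show that $\gamma Q$ has the required property.
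\end{proof}

\end{document}
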